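\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\mat}{\partial^{\mathrm{mat}}}
\newcommand{\free}{\partial^{\mathrm{free}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{The matrix extreme points of a free polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free polygon consists of the pairs of self-adjoint matrices whose joint numerical range lies in a given convex polygon. We show that all its matrix extreme points are free extreme points precisely when the polygon is circumscribed about an ellipse. In particular, the two notions differ for real free spectrahedra in two variables, the case left open by the examples of Epperly, Evert, Helton and Klep. We also prove that the least size of a real pair that distinguishes them is five.
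\end{abstract}

\maketitle

\section{Extreme points and dilations}

Let $\bbF$ be $\bbR$ or $\bbC$, and write $S_n$ for the real vector space of self-adjoint $n\times n$ matrices over $\bbF$. The \emph{free spectrahedron} $\DD_A$ determined by $A\in S_m^g$ is the union of the sets
\[
\DD_A(n):=\Big\{X\in S_n^g: I\otimes I+\sum_{i=1}^g A_i\otimes X_i\ge0\Big\},\qquad n\ge1.
\]
We always suppose that $\DD_A(1)$ is bounded. The set $\DD_A$ is closed under \emph{matrix convex combinations}
\begin{equation}\label{eq:combination}
X=\sum_k V_k^*Y^kV_k,\qquad \sum_kV_k^*V_k=I,
\end{equation}
in which the tuples $Y^k\in\DD_A$ may have different sizes. A point $X$ is \emph{matrix extreme} if, whenever \eqref{eq:combination} holds with surjective $V_k$, each $Y^k$ is unitarily equivalent to $X$. It is \emph{free extreme} if, whenever \eqref{eq:combination} holds with nonzero $V_k$, each $Y^k$ has a direct summand unitarily equivalent to $X$. We denote these two classes by $\mat\DD_A$ and $\free\DD_A$. Finally, $X$ is \emph{maximal}, or an Arveson extreme point, if it is a direct summand of each of its dilations in $\DD_A$.

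The next proposition collects results of Kriel~\cite{Kr}, of Evert, Helton, Klep and McCullough~\cite{EHKM}, and of Evert and Helton~\cite{EH}; for real scalars see also~\cite[Sections 1 and 2]{EEHK}.

\begin{proposition}\label{pr:basic}
Let $X\in\DD_A(n)$.
\begin{enumerate}
\item $X$ is matrix extreme if and only if $(I,X)$ spans an extreme ray of the cone
\[
\CC_n:=\Big\{(Y_0,\dots,Y_g)\in S_n^{g+1}: I\otimes Y_0+\sum_{i=1}^gA_i\otimes Y_i\ge0\Big\}.
\]
\item $X$ is free extreme if and only if it is irreducible and maximal.
\item Free extreme points are matrix extreme, and matrix extreme points are irreducible.
\end{enumerate}
\end{proposition}

Matrix extreme points were introduced by Webster and Winkler~\cite{WW} for their Krein--Milman theorem, while free extreme points correspond to the finite dimensional boundary representations of Arveson~\cite{Arv}. For real scalars the free extreme points form the smallest spanning set of $\DD_A$~\cite{EH}, and it was unknown for some time whether one always has
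\begin{equation}\label{eq:equality}
\mat\DD_A=\free\DD_A.
\end{equation}
Epperly, Evert, Helton and Klep~\cite{EEHK} proved \eqref{eq:equality} for real $2\times2$ coefficients, and they found by exact computation real counterexamples with $g=3$ and $g=4$. The equality is elementary for $g=1$. As far as we know, for $g=2$ there has been neither a proof nor a real counterexample. A survey of the subject is given in~\cite{EPS}.

From now on $g=2$. Diagonal coefficients give the \emph{free polygons}: if $P\subset\bbR^2=\bbC$ is a convex polygon, then $\DD_P$ consists of the pairs $X$ for which the numerical range of $X_1+iX_2$ is contained in $P$. Evert and Graham~\cite{EG} found infinitely many free extreme points of size two when $P$ is not a triangle, and Netzer~\cite{Ne} showed that their sizes are unbounded once $P$ has five sides. We prove in Sections~\ref{se:circumscribed} and~\ref{se:six}, over either field, that
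\begin{equation}\label{eq:main}
\mat\DD_P=\free\DD_P\quad\Longleftrightarrow\quad P\text{ is circumscribed about an ellipse}.
\end{equation}
Thus \eqref{eq:equality} holds for all pentagons and all regular polygons, and it fails for almost every hexagon. This settles the two variable question in the negative. No machine computation is involved.

Section~\ref{se:small} concerns arbitrary real free spectrahedra in two variables. We show there that the two classes have the same points of size at most four, and that they can differ in every larger size. The last section contains some examples.

\section{Faces and kernels}\label{se:faces}

For a triple $Y=(Y_0,Y_1,Y_2)$ of matrices of the same size, not necessarily square, put
\[
L(Y)=I\otimes Y_0+A_1\otimes Y_1+A_2\otimes Y_2.
\]
Products of triples by matrices, as well as adjoints and transposes, are taken componentwise. A pair in $\DD_A(n)$ is identified with the triple $(I,X_1,X_2)\in\CC_n$. To any $X\in\CC_n$ with $X_0>0$ we attach the spaces
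\begin{align*}
\FF(X)&=\{Y\in S_n^3:\ker L(X)\subset\ker L(Y)\},\\
\NN(X)&=\{\beta\in(\bbF^{1\times n})^3:\ker L(X)\subset\ker L(\beta)\}.
\end{align*}
The first contains $\bbR X$, and the second contains the $n$-dimensional space $\{cX:c\in\bbF^{1\times n}\}$. Their dimensions do not change when $X$ is replaced by the point $X_0^{-1/2}XX_0^{-1/2}$ of $\DD_A(n)$.

The following tests are known (see~\cite{RG,EH,EEHK}). Their proof is short, and we recall it.

\begin{lemma}\label{le:tests}
A point $X\in\DD_A(n)$ is matrix extreme if and only if $\FF(X)=\bbR X$. It is maximal if and only if $\dim\NN(X)=n$.
\end{lemma}

\begin{proof}
A self-adjoint triple $Y$ belongs to $\FF(X)$ exactly when $X\pm\epsilon Y\in\CC_n$ for some $\epsilon>0$. The first assertion therefore follows from Proposition~\ref{pr:basic}(1).

Since $X_0=I$, we have $\dim\NN(X)>n$ exactly when $\NN(X)$ contains some $\beta\neq0$ with $\beta_0=0$. If $X$ has a dilation in $\DD_A$ with nonzero lower left corner, positivity shows that the rows of that corner provide such a $\beta$. Conversely, given $\beta$, we have $\epsilon^2L(\beta)^*L(\beta)\le L(X)$ for small $\epsilon>0$. The matrices
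\[
\begin{pmatrix}X_i&\epsilon\beta_i^*\\ \epsilon\beta_i&0\end{pmatrix},\qquad i=1,2,
\]
then form a nontrivial dilation in $\DD_A$.
\end{proof}

Let now $P$ be a convex polygon with $d$ sides. After a translation, $0$ is an interior point, and
\[
P=\{x:\ell_j(1,x_1,x_2)\ge0,\ 1\le j\le d\},\qquad \ell_j(y)=y_0+a_jy_1+b_jy_2,
\]
where the sides are numbered in cyclic order. The points $(a_j,b_j)$ are the successive vertices of a convex polygon with $0$ in its interior. This has three consequences:
\begin{enumerate}
\item any three of the $\ell_j$ are linearly independent;
\item if $i<j<k<l$, some combination of $\ell_i,\ell_k$ with positive coefficients equals a combination of $\ell_j,\ell_l$ with positive coefficients;
\item $y_0$ is a combination of all the $\ell_j(y)$ with positive coefficients.
\end{enumerate}
Here $L(Y)=\bigoplus_j\ell_j(Y)$. With $K_j=\ker\ell_j(X)$, the space $\FF(X)$ is given by the equations $\ell_j(Y)K_j=0$, and $\NN(X)$ by the equations $\ell_j(\beta)K_j=0$. In particular,
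\begin{equation}\label{eq:count}
\dim\NN(X)\ge 3n-\sum_{j=1}^d\dim K_j.
\end{equation}

\section{Circumscribed polygons}\label{se:circumscribed}

We view the $\ell_j$ as points of the dual projective plane. No three are collinear, so any five lie on a unique conic, and this conic is nondegenerate. Suppose that some of the $\ell_j$ lie on a nondegenerate conic. Parametrizing it, we obtain a linear isomorphism $y\mapsto y(t)$ from $\bbR^3$ onto the polynomials of degree at most two, distinct real numbers $t_j$, and nonzero real numbers $c_j$ such that
\begin{equation}\label{eq:conic}
\ell_j(y)=c_j\,y(t_j)
\end{equation}
for the indices in question. Applied entrywise, this isomorphism turns a triple $Y$ into a matrix polynomial $Y(t)$. The triple is self-adjoint exactly when $Y(t)$ is self-adjoint for all real $t$.

\begin{lemma}\label{le:ellipse}
If $P$ is circumscribed about an ellipse, then all the $\ell_j$ lie on a nondegenerate conic. Otherwise $d\ge6$, and there are six consecutive $\ell_j$ that lie on no conic.
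\end{lemma}

\begin{proof}
The tangents to an ellipse form a nondegenerate conic, which proves the first assertion.

Suppose that $d\ge5$ and that \eqref{eq:conic} holds for every $j$. The linear relation between four point evaluations has two coefficients of each sign, and so does the relation between four of the $\ell_j$. Hence the product of any four $c_j$ is positive. As $d\ge5$, all $c_j$ have the same sign, which we may take to be positive. The quadratic cone $\{y:y(t)\ge0\text{ for }t\in\bbR\}$ is then contained in the cone over $P$, and it meets the $j$th facet at the polynomial $(t-t_j)^2$. Its section by the plane $y_0=1$ is bounded by an ellipse inscribed in $P$.

It follows that every pentagon is circumscribed about an ellipse. So is every triangle or quadrilateral, as one sees by cutting off corners. If $d\ge6$ and any six consecutive $\ell_j$ lie on a conic, then these conics coincide, and again $P$ is circumscribed about an ellipse.
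\end{proof}

\begin{proposition}\label{pr:circumscribed}
If $P$ is circumscribed about an ellipse, then every matrix extreme point of $\DD_P$ is maximal.
\end{proposition}

\begin{proof}
We use \eqref{eq:conic} for all $j$. Let $X\in\DD_P(n)$ be matrix extreme, and suppose that $\dim\NN(X)>n$. Fix a real number $t_0$ different from all $t_j$. The map $\beta\mapsto\beta(t_0)$ from $\NN(X)$ to $\bbF^{1\times n}$ cannot be injective. Thus $\NN(X)$ contains a nonzero element $(t-t_0)h(t)$, where $h(t)=h_0+th_1$ is a row, and we have $h(t_j)K_j=0$ for all $j$. Consequently $h(t)^*h(t)$ is a nonzero element of $\FF(X)$, and Lemma~\ref{le:tests} gives
\[
X(t)=c\,h(t)^*h(t)
\]
for some real $c\ne0$. The matrix $X_0=I$ is a linear combination of values of $X(t)$, so $h_0$ and $h_1$ span $\bbF^{1\times n}$. Hence $n\le2$.

If $n=1$, then $X$ is a vertex of $P$. The space $\NN(X)\subset\bbF^3$ is given by two independent equations, and so it has dimension one, a contradiction.

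If $n=2$, then $h_0,h_1$ is a basis and $K_j=\ker h(t_j)$. When $d=3$, the three values $Y(t_j)$ of an element of $\FF(X)$ can be arbitrary real multiples of the nonzero matrices $X(t_j)$, so $X$ is not matrix extreme. Let then $d\ge4$. A row $p(t)h_0+q(t)h_1$ belongs to $\NN(X)$ only if the polynomial $q(t)-tp(t)$, of degree at most three, vanishes at every $t_j$. This forces $q=tp$ and $\deg p\le1$, whence $\dim\NN(X)\le2$. This is again a contradiction.
\end{proof}

Products $h(t)^*h(t)$ also underlie the description of matrices with numerical range in a disc, due to Ando~\cite{An}. In that case $X(t)\ge0$ for all real $t$, and the Fej\'er--Riesz theorem applies. For a polygon $X(t)$ may be indefinite between the points $t_j$, and the dimension count above takes the place of the factorization.

\section{Six sides not tangent to a conic}\label{se:six}

Until Theorem~\ref{th:main}, we assume that $d\ge6$ and that $\ell_1,\dots,\ell_6$ lie on no conic. We work over $\bbC$, but all the points that we construct are real. The plan is to start from a direct sum of points of size two, couple the summands by a small perturbation, and then remove one dimension from the kernel belonging to the first side.

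\begin{lemma}\label{le:blocks}
Let $i\in\{3,4,5\}$ and $J=\{1,2,i,i+1\}$. There exist real triples $X\in\CC_2$ with $X_0>0$ such that:
\begin{enumerate}
\item $\ell_j(X)>0$ for $j\notin J$;
\item the kernels of $\ell_j(X)$, $j\in J$, are four distinct lines $\bbC v_j$, with $v_j\in\bbR^2$;
\item $\NN(X)=\{cX:c\in\bbC^{1\times2}\}$.
\end{enumerate}
The cross ratio of the four lines takes infinitely many values on these triples.
\end{lemma}

\begin{proof}
Choose positive numbers $r_j$ with $r_1\ell_1+r_i\ell_i=r_2\ell_2+r_{i+1}\ell_{i+1}$, and denote this form by $\ell$. Given real orthogonal projections $Q,Q'$ of rank one, there is a unique triple $X$ with
\[
r_1\ell_1(X)=Q,\quad r_i\ell_i(X)=I-Q,\quad r_2\ell_2(X)=Q',\quad r_{i+1}\ell_{i+1}(X)=I-Q'.
\]
When $Q'=Q$, it is a direct sum of positive multiples of two vertices of $P$, those lying on the sides $1,2$ and $i,i+1$. Hence (1) holds for $Q'$ near $Q$, and then $X_0>0$. For $Q'\ne Q$ near $Q$, the four kernels have slopes $0,\infty,s,-1/s$ in a suitable orthonormal basis, with $s$ small and nonzero. This proves (2) and the last assertion.

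Let $\beta\in\NN(X)$. Since $\ell(X)=I$, we may subtract $\ell(\beta)X$ and suppose that $\ell(\beta)=0$. Then $r_1\ell_1(\beta)=-r_i\ell_i(\beta)$ annihilates both $v_1$ and $v_i$, so it is zero. In the same way $\ell_2(\beta)=0$, and therefore $\beta=0$.
\end{proof}

These are the familiar points of size two given by two projections; compare~\cite{EG,Ne}. We call them \emph{blocks of type} $i$. Blocks are labelled by Greek letters, and the data of a block $\sigma$ are denoted by $X^\sigma$, $J_\sigma$ and $v_j^\sigma$.

Let $\Gamma$ be the conic through $\ell_1,\dots,\ell_5$, parametrized as in \eqref{eq:conic}. We only use blocks $\sigma$ of type $3$ or $4$ whose cross ratio differs from that of the points $t_j$, $j\in J_\sigma$. Consider a nonzero row $h(t)=h_0+th_1$ such that $h(t_j)v_j^\sigma=0$ for the three indices $j\in J_\sigma\setminus\{1\}$. The rows $h_0,h_1$ are independent, since a scalar linear polynomial times a fixed row satisfies at most two of these equations. Thus $t\mapsto\ker h(t)$ is the projective isomorphism that takes these three $t_j$ to the lines $\bbC v_j^\sigma$. By the assumption on cross ratios, $h(t_1)v_1^\sigma\neq0$. There is therefore a unique row $h_\sigma(t)$ of degree one with
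\[
h_\sigma(t_j)v_j^\sigma=\delta_{j1},\qquad j\in J_\sigma.
\]
We define rows $u_\sigma$ and $w_\sigma$ by
\[
u_\sigma=h_\sigma(t_1),\qquad w_\sigma v_1^\sigma=1,\qquad w_\sigma v_k^\sigma=0,
\]
where $k=3$ for type $3$ and $k=5$ for type $4$. Their kernels are $\ker h_\sigma(t_1)$ and $\ker h_\sigma(t_k)$, so $u_\sigma,w_\sigma$ is a basis of $\bbC^{1\times2}$.

Let $\Gamma'$ be the conic through $\ell_1,\ell_2,\ell_4,\ell_5,\ell_6$; by hypothesis, $\Gamma'\neq\Gamma$. We impose the corresponding restriction on the cross ratios of blocks of type $5$ or $4$, and define a basis $u'_\sigma,w'_\sigma$ in the same way from $\Gamma'$. This time $k=6$ for type $5$ and $k=4$ for type $4$.

\begin{lemma}\label{le:pair}
Let $\mu$ be a block of type $3$ and $\nu$ a block of type $4$. Suppose that a triple $G$ of complex $2\times2$ matrices and vectors $a,b\in\bbC^2$ satisfy
\begin{equation}\label{eq:pair}
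\ell_j(G)v_j^\nu=\delta_{j1}a\quad(j\in J_\nu),\qquad
\ell_j(G)^Tv_j^\mu=\delta_{j1}b\quad(j\in J_\mu).
\end{equation}
Then there are scalars $x,y$ such that
\[
a^T=xu_\mu+yw_\mu,\qquad b^T=xu_\nu+yw_\nu.
\]
The same is true for $\mu$ of type $5$, with $u',w'$ in place of $u,w$. In both cases, $a=0$ if and only if $b=0$.
\end{lemma}

\begin{proof}
The linear system \eqref{eq:pair} has two evident solutions. The first is $G(t)=c_1^{-1}h_\mu(t)^Th_\nu(t)$, with $a^T=u_\mu$ and $b^T=u_\nu$. For the second, choose $p\in\bbR^3$ with $\ell_1(p)=1$ and $\ell_2(p)=\ell_4(p)=0$, and put $G_i=p_i\,w_\mu^Tw_\nu$. Then $a^T=w_\mu$ and $b^T=w_\nu$. After subtracting a combination of these two solutions, we may suppose that $b=0$, and it is enough to prove that $G=0$.

The rows of $G^T$ now belong to $\NN(X^\mu)$, so $G=X^\mu T$ for some matrix $T$, by Lemma~\ref{le:blocks}(3). Hence $Tv_j^\nu\in\ker\ell_j(X^\mu)$ for $j=2,4,5$. Since $5\notin J_\mu$, we have $Tv_5^\nu=0$. If $T$ were nonzero, its range would be spanned by $Tv_2^\nu$ and also by $Tv_4^\nu$. These vectors lie on the distinct lines $\bbC v_2^\mu$ and $\bbC v_4^\mu$, so $T=0$.

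For type $5$, replace $\Gamma$ by $\Gamma'$ and the indices $3,4,5$ by $6,5,4$.
\end{proof}

The next lemma is the only place where we use the fact that $\Gamma\ne\Gamma'$.

\begin{lemma}\label{le:independence}
Suppose that the relation
\[
xu_\nu+yw_\nu=x'u'_\nu+y'w'_\nu
\]
holds, with the same scalars, for four blocks $\nu$ of type $4$ with distinct cross ratios. Then $x=y=x'=y'=0$.
\end{lemma}

\begin{proof}
By changing the basis separately in each block, we may suppose that the lines $\bbC v_2^\nu$, $\bbC v_4^\nu$, $\bbC v_5^\nu$ do not depend on $\nu$. The four lines $\bbC v_1^\nu$ are then distinct.

The kernels of $w_\nu$ and $w'_\nu$ are $\bbC v_5^\nu$ and $\bbC v_4^\nu$. The kernel of $u_\nu$ is the line whose cross ratio with $\bbC v_2^\nu,\bbC v_4^\nu,\bbC v_5^\nu$ equals the cross ratio of $\ell_1,\ell_2,\ell_4,\ell_5$ on $\Gamma$, and the kernel of $u'_\nu$ is obtained in the same way from $\Gamma'$. These two cross ratios differ. Otherwise there would be a projective transformation of the plane carrying $\Gamma$ to $\Gamma'$ and fixing $\ell_1,\ell_2,\ell_4,\ell_5$, and such a transformation is the identity.

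Thus the kernels of $u_\nu,w_\nu,u'_\nu,w'_\nu$ are four distinct lines independent of $\nu$. Choose rows $f_1,\dots,f_4$ with these kernels. Each of $u_\nu,w_\nu,u'_\nu,w'_\nu$ takes the value $1$ at $v_1^\nu$, so they are equal to $f_r/(f_rv_1^\nu)$, $r=1,\dots,4$. With $(x_1,\dots,x_4)=(x,y,-x',-y')$, the hypothesis says that the row valued cubic form
\[
v\mapsto\sum_{r=1}^4x_rf_r\prod_{q\ne r}(f_qv)
\]
vanishes on four distinct lines in $\bbC^2$. It therefore vanishes identically. Evaluation on $\ker f_r$ gives $x_r=0$.
\end{proof}

Fix now $m\ge2$, and choose blocks $\mu_1,\dots,\mu_m$ of type $3$, blocks $\nu_1,\dots,\nu_5$ of type $4$, and blocks $\rho_1,\rho_2$ of type $5$. We require that blocks of the same type have distinct cross ratios. Their direct sum $B=\bigoplus_\sigma X^\sigma$ has size $n=2m+14$. The space $K_j=\ker\ell_j(B)$ has as a basis the vectors $v_j^\sigma$ with $j\in J_\sigma$, each placed in its own summand. In particular $\sum_j\dim K_j=2n$. Put
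\[
K'_1=\Big\{\sum_\sigma\xi_\sigma v_1^\sigma:\sum_\sigma\xi_\sigma=0\Big\},\qquad K'_j=K_j\quad(j\ne1).
\]

We declare the following pairs of blocks, and no others, to be \emph{linked}:
\[
\{\mu_1,\nu_5\},\quad\{\rho_1,\nu_5\},\quad\{\rho_2,\nu_1\},\quad\{\rho_2,\nu_2\},\quad
\{\mu_k,\nu_r\}\ \ (k\ge2,\ r\ge2).
\]
They form a connected graph on the set of all blocks. For a linked pair $\{\sigma,\tau\}$ the set $J_\sigma\cap J_\tau$ has three elements. The real triples $E_{\sigma\tau}$ of $2\times2$ matrices that satisfy
\begin{equation}\label{eq:tangent}
(v_j^\sigma)^T\ell_j(E_{\sigma\tau})v_j^\tau=0,\qquad j\in J_\sigma\cap J_\tau,
\end{equation}
therefore form a space of dimension at least $9$. The triples $TX^\tau+X^\sigma T'$ with real $T,T'$ form a space of dimension at most $8$. We choose a solution $E_{\sigma\tau}$ of \eqref{eq:tangent} outside the latter space. Taking real parts, we see that
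\begin{equation}\label{eq:nontrivial}
E_{\sigma\tau}\ne TX^\tau+X^\sigma T'\quad\text{for all complex matrices }T,T'.
\end{equation}
Set $E_{\tau\sigma}=E_{\sigma\tau}^T$, and let all the remaining entries, including the diagonal ones, be zero. This defines a real symmetric triple $E$ of size $n$.

We denote by $\ZZ$ the space of matrices $z=\bigoplus_\sigma z_\sigma I_2$ with $z_\sigma\in\bbR$.

\begin{lemma}\label{le:rigidity}
Suppose that $H\in S_n^3$ and $z\in\ZZ$ satisfy $\ell_j(H-zE)K'_j=0$ for all~$j$. Then $z$ is a multiple of the identity. If $z=0$, then $H\in\ZZ B$.
\end{lemma}

\begin{proof}
The hypothesis for $j=1$ means that $\ell_1(H-zE)v_1^\tau$ does not depend on $\tau$. Denoting the components of this vector by $a_\sigma\in\bbC^2$, we have
\begin{equation}\label{eq:system}
\ell_j(H_{\sigma\tau}-z_\sigma E_{\sigma\tau})v_j^\tau=\delta_{j1}a_\sigma
\qquad\text{for all $\sigma,\tau$ and all $j\in J_\tau$}.
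\end{equation}
Suppose that $\sigma$ has type $3$ or $5$, that $\tau$ has type $4$, and that they are not linked. Since $H_{\tau\sigma}=H_{\sigma\tau}^*$, Lemma~\ref{le:pair} applies with $G=H_{\sigma\tau}$, $a=a_\sigma$ and $b=\overline{a_\tau}$.

Neither $\mu_1$ nor $\rho_1$ is linked to any of $\nu_1,\dots,\nu_4$. Write $a_{\mu_1}^T=xu_{\mu_1}+yw_{\mu_1}$ and $a_{\rho_1}^T=x'u'_{\rho_1}+y'w'_{\rho_1}$. We obtain
\[
xu_\nu+yw_\nu=a_\nu^*=x'u'_\nu+y'w'_\nu,\qquad\nu=\nu_1,\dots,\nu_4.
\]
By Lemma~\ref{le:independence}, $a_\sigma=0$ for these six blocks. The unlinked pairs $\{\mu_k,\nu_1\}$, $\{\rho_2,\nu_3\}$ and $\{\rho_2,\nu_5\}$ then show, in this order, that $a_\sigma=0$ for all the others.

It now follows from \eqref{eq:system} and Lemma~\ref{le:blocks}(3) that there are matrices $T_{\sigma\tau}$ with
\begin{equation}\label{eq:two sides}
H_{\sigma\tau}-z_\sigma E_{\sigma\tau}=T_{\sigma\tau}X^\tau,\qquad
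H_{\sigma\tau}-z_\tau E_{\sigma\tau}=X^\sigma T_{\tau\sigma}^*.
\end{equation}
The second formula is the adjoint of the first, with $\sigma$ and $\tau$ exchanged. Subtracting them and using \eqref{eq:nontrivial}, we find that $z_\sigma=z_\tau$ for linked pairs. By connectedness, $z$ is scalar.

Let finally $z=0$. By \eqref{eq:two sides} we have $H_{\sigma\tau}=X^\sigma T$ for some $T$, and by \eqref{eq:system} we have $Tv_j^\tau\in\ker\ell_j(X^\sigma)$ for $j\in J_\tau$. If $T$ had rank one, three of these four vectors would be nonzero and would lie on distinct lines, which is impossible. If $T$ is invertible, then $\sigma$ and $\tau$ have the same type and the same cross ratio. In that case $\sigma=\tau$, and $T$ is scalar because it fixes four lines. Hence $H$ is a direct sum of multiples of the $X^\sigma$, and the multipliers are real because $H$ is self-adjoint.
\end{proof}

\begin{proposition}\label{pr:construction}
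There is a real triple $X\in\CC_n$ such that $X_0>0$, $\FF(X)=\bbR X$, and $\sum_j\dim\ker\ell_j(X)=2n-1$.
\end{proposition}

\begin{proof}
For a real symmetric triple $X$ near $B$, write
\[
\ell_j(X)=\begin{pmatrix}F_j&C_j^*\\ C_j&D_j\end{pmatrix}\quad\text{on }K_j\oplus K_j^\perp.
\]
Then $D_j>0$, and we can define
\[
\Phi_j(X)=F_j-C_j^*D_j^{-1}C_j,\qquad R_j(X)=\begin{pmatrix}I\\-D_j^{-1}C_j\end{pmatrix}.
\]
We have $\ell_j(X)\ge0$ if and only if $\Phi_j(X)\ge0$, and $\ker\ell_j(X)=R_j(X)\ker\Phi_j(X)$. The smooth map $\Phi=(\Phi_j)_j$ takes its values in the product of the spaces of real symmetric operators on the $K_j$, and $\Phi(B)=0$.

We first check that $\Phi$ is a submersion at $B$. Its derivative sends $H$ to the family of numbers $(v_j^\sigma)^T\ell_j(H_{\sigma\tau})v_j^\tau$, $j\in J_\sigma\cap J_\tau$. Different unordered pairs involve different entries of $H$. It thus suffices to show, for fixed $\sigma$ and $\tau$, that the tensors $\ell_j\otimes v_j^\sigma(v_j^\tau)^T$, $j\in J_\sigma\cap J_\tau$, are independent. This is clear when there are at most three of them. If there are four, with indices $1,2,i,i+1$, evaluate a linear relation at a nonzero $p\in\bbR^3$ with $\ell_1(p)=\ell_2(p)=0$. The two matrices that remain are not proportional, so their coefficients vanish, and then so do the other two.

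By \eqref{eq:tangent}, the derivative annihilates $E$. There is therefore a smooth curve of real symmetric triples
\[
B^\epsilon=B+\epsilon E+O(\epsilon^2),\qquad\Phi(B^\epsilon)=0.
\]
For an arbitrary triple $Y$ of complex $n\times n$ matrices, put
\[
\Psi_X(Y)=\big(\ell_j(Y)R_j(X)|K'_j\big)_j.
\]
This linear map depends continuously on $X$. Lemma~\ref{le:rigidity} shows that $S_n^3\cap\ker\Psi_B=\ZZ B$. We claim that
\begin{equation}\label{eq:claim}
S_n^3\cap\ker\Psi_{B^\epsilon}=\bbR B^\epsilon\qquad\text{for all small }\epsilon>0.
\end{equation}

Give $S_n^3$ a Euclidean norm. If the claim fails, then along a sequence $\epsilon\to0$ there are unit vectors $Y^\epsilon\in S_n^3\cap\ker\Psi_{B^\epsilon}$ orthogonal to $B^\epsilon$. Write $Y^\epsilon=z^\epsilon B+H^\epsilon$ with $z^\epsilon\in\ZZ$ and $H^\epsilon\perp\ZZ B$. The matrices $z^\epsilon$ are bounded. Since $\ell_j(B^\epsilon)R_j(B^\epsilon)=0$, we have $\Psi_{B^\epsilon}(z^\epsilon B^\epsilon)=0$, and hence
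\[
\Psi_{B^\epsilon}(H^\epsilon)=\Psi_{B^\epsilon}\big(z^\epsilon(B^\epsilon-B)\big).
\]
For small $\epsilon$ the maps $\Psi_{B^\epsilon}$ are uniformly bounded below on $S_n^3\ominus\ZZ B$, so $H^\epsilon=O(\epsilon)$. Passing to a subsequence, we obtain $z^\epsilon\to z$ and $H^\epsilon/\epsilon\to H$, with $\Psi_B(H-zE)=0$. By Lemma~\ref{le:rigidity}, $z$ is scalar. But $zB=\lim Y^\epsilon$ is a unit vector orthogonal to $B$. This contradiction proves \eqref{eq:claim}.

Fix a small $\epsilon>0$, and let $\Pi$ be the orthogonal projection of $K_1$ onto $K_1\ominus K'_1$. Since $\Phi$ is still a submersion at $B^\epsilon$, there are real triples $X$ arbitrarily near $B^\epsilon$ such that $\Phi_1(X)$ is a positive multiple of $\Pi$ and $\Phi_j(X)=0$ for $j\neq1$. They belong to $\CC_n$, they have $X_0>0$, and $\ker\ell_j(X)=R_j(X)K'_j$. The dimensions of these kernels add up to $2n-1$. Moreover $\FF(X)=S_n^3\cap\ker\Psi_X$, and by \eqref{eq:claim} this space has dimension one when $X$ is close enough to $B^\epsilon$.
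\end{proof}

The surjectivity of the derivative of $\Phi$ is the nondegeneracy condition of semidefinite programming~\cite{AHO}, where Schur complements are a standard local coordinate system. We can now prove \eqref{eq:main}.

\begin{theorem}\label{th:main}
Let $P$ be a convex polygon, and let $\bbF=\bbR$ or $\bbF=\bbC$. The following are equivalent:
\begin{enumerate}
\item Every matrix extreme point of $\DD_P$ is free extreme.
\item $P$ is circumscribed about an ellipse.
\end{enumerate}
When they fail, there is for every even $n\ge18$ a pair of real symmetric $n\times n$ matrices that is matrix extreme but not free extreme in $\DD_P$.
\end{theorem}

\begin{proof}
Propositions~\ref{pr:circumscribed} and~\ref{pr:basic} show that (2) implies (1). If (2) fails, Lemma~\ref{le:ellipse} allows us to number the sides so that $\ell_1,\dots,\ell_6$ lie on no conic. Take the triple $X$ of Proposition~\ref{pr:construction}, and normalize it by a real congruence so that $X_0=I$. The equality $\FF(X)=\bbR X$ holds over $\bbC$, and hence also over $\bbR$. Over both fields \eqref{eq:count} gives $\dim\NN(X)\ge n+1$. By Lemma~\ref{le:tests}, $X$ is matrix extreme and not maximal.
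\end{proof}

\section{Points of small size}\label{se:small}

In this section $\bbF=\bbR$. Let $X_1,X_2\in S_n$, and let $\beta_1,\beta_2$ be rows of length $n$. We say that $(X,\beta)$ is \emph{rigid} if the equations
\begin{equation}\label{eq:rigid}
ZX_i+a\beta_i=X_iZ+\beta_i^Ta^T,\qquad i=1,2,
\end{equation}
in the unknowns $Z\in S_n$ and $a\in\bbR^n$ imply that $Z$ is scalar and $a=0$. With $X_0=I$ and $\beta_0=0$, these equations say that the triple $ZX+a\beta$ is symmetric. Rigidity is a maximal rank condition, and so it is Zariski open.

\begin{theorem}\label{th:four}
In a bounded real free spectrahedron in two variables, every matrix extreme point of size at most four is free extreme.
\end{theorem}

\begin{proof}
Suppose that $X\in\DD_A(n)$ is not maximal, and choose a nonzero $\beta\in\NN(X)$ with $\beta_0=0$. The map $(Z,a)\mapsto ZX+a\beta$ is injective, and it sends the solutions of \eqref{eq:rigid} into $\FF(X)$. There are $n(n+3)/2$ unknowns and $n(n-1)$ equations. Thus $\dim\FF(X)\ge n(5-n)/2$, which is at least two when $n\le4$.
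\end{proof}

To see that the bound is exact, we need rigid data of each larger size.

\begin{lemma}\label{le:rigid}
Rigid data $(X,\beta)$ exist for every $n\ge5$.
\end{lemma}

\begin{proof}
Index the coordinates by $0,1,\dots,m$, where $m=n-1\ge4$, and let $w=(1,2,\dots,m)^T$. Put
\[
X_1=\diag\Big(0,1,\frac12,\dots,\frac1m\Big),\qquad X_2=\begin{pmatrix}0&w^T\\w&M\end{pmatrix},
\]
and let $\beta_1=(1,0,\dots,0)$, $\beta_2=(0,1,\dots,1)$. Here $M_{pq}=0$ if $|p-q|=1$, $M_{pq}=1$ if $|p-q|\ge2$, and the diagonal of $M$ is chosen so that $(Mw)_p=p^2$ for all $p$.

Let $(Z,a)$ solve \eqref{eq:rigid}, and let $p,q\ge1$ be distinct. The equation for $i=1$ gives $Z_{pq}=0$ and $Z_{0q}=qa_q$. The $(p,q)$ entry of the equation for $i=2$ then reads
\[
(Z_{pp}-Z_{qq})M_{pq}+(a_p-a_q)(1+pq)=0.
\]
The pairs with $|p-q|=1$ show that $a_1=\dots=a_m$. Since $m\ge4$, the pairs with $|p-q|\ge2$ form a connected graph, and so $Z_{11}=\dots=Z_{mm}$. Subtracting a scalar from $Z$, we may suppose that these entries vanish. The $(0,q)$ entry of the same equation becomes
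\[
a_0+Z_{00}\,q+a_1q^2=0,\qquad q=1,\dots,m.
\]
Hence $a=0$ and $Z=0$.
\end{proof}

\begin{theorem}\label{th:five}
For every $n\ge5$ there is a convex polygon $P$ such that $\DD_P(n)$ contains a matrix extreme point that is not free extreme.
\end{theorem}

\begin{proof}
Choose $X_1,X_2\in S_n$ with the following three properties: the eigenvalues of $X_1$ are simple, $(X,\beta)$ is rigid for some $\beta$, and the polynomial
\[
\Delta(s,\lambda)=\det(\lambda I-X_1-sX_2)
\]
is irreducible over $\bbC$. This is possible because each property holds on a nonempty Zariski open set. For the second we use Lemma~\ref{le:rigid}. For an instance of the third, take $X_1=\diag(0,1,\dots,n-1)$, and let $X_2$ have ones in the off-diagonal places of its first row and column and zeros elsewhere. Then $\Delta=\lambda f(\lambda)-s^2f'(\lambda)$ with $f(\lambda)=\prod_{p=1}^{n-1}(\lambda-p)$. This is irreducible, since $\lambda f$ and $f'$ are coprime and their quotient is not a square.

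For $s$ near $0$, the largest eigenvalue $\lambda(s)$ of $X_1+sX_2$ is simple and has an analytic unit eigenvector $v(s)$. Put
\[
\varphi_\beta(s)=(\beta_1+s\beta_2)v(s).
\]
If $\varphi_\beta$ vanishes identically, then the entries of $(\beta_1+s\beta_2)\operatorname{adj}(\lambda I-X_1-sX_2)$ vanish on an arc of the curve $\Delta=0$, so they are divisible by $\Delta$. Their degree in $\lambda$ is less than $n$. They are therefore zero, and $\beta=0$.

The functions $\varphi_\beta$ thus form a space of analytic functions of dimension $2n$, whose Wronskian is nonzero at some point. By Rolle's theorem and compactness, this point lies in an open interval $U$ on which no $\varphi_\beta$ with $\beta\ne0$ has more than $2n-1$ zeros, counted with multiplicity. Choose $\beta\ne0$ so that $\varphi_\beta$ vanishes at $2n-1$ distinct points of $U$. These zeros are simple, so they persist under small changes of $\beta$. The rigid $\beta$ are dense, and we may therefore suppose that $(X,\beta)$ is rigid. Call the zeros $s_1,\dots,s_{2n-1}$. The bound on the number of zeros shows that they determine $\beta$ up to a scalar.

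Let $P$ be the intersection of the half-planes $x_1+s_kx_2\le\lambda(s_k)$ with a square $|x_1|,|x_2|\le R$, where $R>\max(\|X_1\|,\|X_2\|)$. The function $\lambda(s)$ is convex and analytic on $U$, and it is not affine because $\Delta$ is irreducible. Hence it is strictly convex. It follows that the point with coordinates $v(s_k)^TX_iv(s_k)$ lies on the boundary of the $k$th half-plane and satisfies all the other inequalities strictly. Each half-plane therefore gives a side of $P$, with corresponding kernel $\bbR v(s_k)$. The remaining sides have trivial kernels. A translation, which does not affect \eqref{eq:rigid}, places $0$ in the interior of $P$.

We conclude that $\NN(X)$ is spanned by the rows of $X$ together with $(0,\beta_1,\beta_2)$. Thus $X$ is not maximal. Each $Y\in\FF(X)$ has its rows in $\NN(X)$, so $Y=ZX+a\beta$ with $Z=Y_0$ symmetric. Rigidity gives $Y\in\bbR X$, and $X$ is matrix extreme.
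\end{proof}

\section{Examples}\label{se:examples}

The first two examples illustrate the two sides of Theorem~\ref{th:main}. The third shows that Theorem~\ref{th:four} depends on the scalars being real.

\begin{example}
Regular polygons have an inscribed circle, and by Lemma~\ref{le:ellipse} every polygon with at most five sides has an inscribed ellipse. The equality \eqref{eq:equality} holds for all of them. When there are at least five sides this is not explained by a bound on the sizes of the extreme points, since by~\cite{Ne} there is no such bound.
\end{example}

\begin{example}
By Brianchon's theorem and its converse, a convex hexagon satisfies \eqref{eq:equality} exactly when its three main diagonals are concurrent. For a concrete family, take $0<c<2$ and consider the inequalities
\[
-I\le X_1\le I,\qquad -I\le X_2\le I,\qquad -I\le X_1+X_2\le cI.
\]
The center of an inscribed ellipse must lie on the middle line of each of the three strips, which forces $c=1$. In that case the ellipse $x_1^2+x_1x_2+x_2^2=3/4$ is inscribed. Hence \eqref{eq:equality} holds for $c=1$ and for no other value. The choice $c=1/2$ gives the real counterexample
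\[
A_1=\diag(1,-1,0,0,1,-2),\qquad A_2=\diag(0,0,1,-1,1,-2).
\]
\end{example}

\begin{example}
If nonreal coefficients are allowed, \eqref{eq:equality} fails for much simpler reasons. Let $\bbF=\bbC$, and define $T$ on $\bbC^3$ by $Te_1=e_2$, $Te_2=e_3/2$, $Te_3=0$. Write $T=A_1+iA_2$ with $A_1,A_2$ self-adjoint. These matrices are independent and have trace zero, so $\DD_A$ is bounded. With $C=(Y_1-iY_2)/2$ we have
\[
L(Y)=I\otimes Y_0+T\otimes C+T^*\otimes C^*.
\]
Let $f_1,f_2$ be the standard basis of $\bbC^2$, and let $X$ be the triple given by $Y_0=I$ and $C=f_2f_1^*$. Then $L(X)\ge0$, and its kernel is spanned by $e_1\otimes f_1-e_2\otimes f_2$. The space $\NN(X)\subset\bbC^6$ is given by three equations, so $X$ is not maximal. The equations for $\FF(X)$ are
\[
Y_0f_1=C^*f_2,\qquad Y_0f_2=Cf_1,\qquad Cf_2=0,
\]
and their only solutions with $Y_0$ self-adjoint are the real multiples of $X$. Thus $X$ is a matrix extreme point of size two that is not free extreme.
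\end{example}

\end{document}
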